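\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sbd}{c_{\rho}}
\newcommand{\mbd}{b_{\rho,K}}
\newcommand{\tQ}{\widetilde{Q}}

\title[Stable functional calculus bounds]{All stable functional calculus bounds for $\rho$-contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
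Let $T$ be a $\rho$-contraction and let $F$ be a contractive operator-valued analytic function on the disc with $F(0)=A$. We characterize the quadratic inequalities for $F(T)$ that hold for $A$ and for all of its amplifications. For matrices, the upper bound on $F(T)^*F(T)$ due to Hartz and de Vries turns out to be one endpoint of an explicit family of minimal bounds. We also determine the strictly contractive matrices $A$ for which there is a least bound, a question left open in their work.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\rho>0$. The class $C_\rho$ consists of the Hilbert space operators $T\in B(\cH)$ that have a unitary $\rho$-dilation, that is, a unitary $U$ on a larger space with $T^k=\rho P_{\cH}U^k|_{\cH}$ for $k\ge1$. By \cite[Section I.11]{SFB}, membership in $C_\rho$ is equivalent to
\begin{equation}\label{eq:Crho}
I-2\Big(1-\frac1\rho\Big)\Re(\overline zT)-\Big(\frac2\rho-1\Big)|z|^2T^*T\ge0\qquad(|z|\le1).
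\end{equation}
Thus $C_1$ and $C_2$ are the unit balls of the norm and of the numerical radius. We assume throughout that $\rho\ne1$.

Let $\cE,\cF$ be nonzero Hilbert spaces and let $A\in B(\cE,\cF)$. We write $\cS(A)$ for the set of $B(\cE,\cF)$-valued functions $F(z)=\sum F_kz^k$ that are holomorphic near $\overline{\mathbb D}$ and satisfy $\|F\|_\infty\le1$ and $F(0)=A$. We put $F(T)=\sum F_k\otimes T^k$, and we usually suppress tensor factors equal to the identity.

For $\rho>1$, the similarity theorem of Okubo and Ando \cite{OA} gives $\|F(T)\|\le\rho$; see \cite{HM,PT} for recent approaches. For scalar functions, Drury \cite{Drury} ($\rho=2$) and Schwenninger and de Vries \cite{SV} replaced $\rho$ by $\sbd(|F(0)|^2)$, where
\[
\sbd(t)=\frac\rho2(1-t)+\sqrt{\frac{\rho^2}4(1-t)^2+t}
\]
is the positive root of $c^2-\rho(1-t)c-t$. This function moves strictly monotonically from $\sbd(0)=\rho$ to $\sbd(1)=1$.

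The matrix case was treated by Hartz and de Vries \cite{HV}. Put $m(A)=\inf_{\|x\|=1}\|Ax\|$, and let $J(A)$ be the closed interval with endpoints $\sbd(m(A)^2)$ and $\sbd(\|A\|^2)$. For $A\in M_n(\C)$ and $K=\max J(A)$, they showed that
\begin{equation}\label{eq:HV}
F(T)^*F(T)\le\mbd(A^*A)\qquad(F\in\cS(A),\ T\in C_\rho)
\end{equation}
for an explicit function $\mbd$, and hence that $\|F(T)\|\le K$. They proved that $\mbd$ is optimal among the functions that work in all matrix sizes and take the value $K^2$ at $\sbd^{-1}(K)$. They left open whether an optimal right-hand side exists without such restrictions \cite[Section 5]{HV}.

The purpose of this note is to find all right-hand sides that are insensitive to the matrix size, and to answer this question. Call a self-adjoint $B\in B(\cE)$ a \emph{bound} for $A$ if $F(T)^*F(T)\le B$ for all $F\in\cS(A)$ and $T\in C_\rho$. Call $B$ a \emph{stable bound} if $B\otimes I_N$ is a bound for $A\otimes I_N$ for every $N\in\mathbb N$. All bounds considered in \cite{HV} are stable. We restrict attention to $\|A\|<1$. (If $A$ is a matrix of norm $1$, the maximum principle splits a constant unitary summand off $F$.)

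For $K\in\sbd([0,1))$, put
\[
s_-=\frac{\rho-K}{\rho-1},\qquad s_+=\frac{(\rho-1)K}{\rho K-1}.
\]
Let $0\le t<1$. If $\rho<1$, or if $\rho>1$ and $\sqrt t\in[s_-,s_+]$, define
\begin{equation}\label{eq:b12}
\mbd(t)=\begin{cases}
t+\rho K(1-t)&\text{if }\sbd(t)\le K,\\[1mm]
\dfrac{Kt}{K-\rho(1-t)}&\text{if }\sbd(t)>K.
\end{cases}
\end{equation}
If $\rho>1$ and $\sqrt t\notin[s_-,s_+]$, define
\begin{equation}\label{eq:b3}
\mbd(t)=1+\frac{(K-1)^2(1+\sqrt t)}{2(K-1)-(\rho K-1)(1-\sqrt t)}.
\end{equation}
In \eqref{eq:b12} and \eqref{eq:b3}, a fraction whose denominator is not positive is read as $+\infty$. On the set where $\sbd(t)\le K$, which is the only part used in \eqref{eq:HV}, this is the function of \cite{HV}. We say that $K$ is \emph{admissible} for $A$ if $K\in J(A)$ and $\mbd$ is finite on $\sigma(A^*A)$. If $\rho<1$, every $K\in J(A)$ is admissible.

\begin{theorem}\label{thm:family}
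Let $A\in M_n(\C)$ with $\|A\|<1$.
\begin{enumerate}[label=(\alph*)]
\item For every admissible $K$, inequality \eqref{eq:HV} holds, and $\mbd(A^*A)$ is a stable bound for $A$.
\item Every stable bound that commutes with $A^*A$ dominates $\mbd(A^*A)$ for some admissible $K$.
\item The bounds in (a) are pairwise incomparable, and each is minimal among all stable bounds.
\end{enumerate}
If $\rho<1$, then the word ``stable'' can be omitted in (b) and (c).
\end{theorem}

For example, let $\rho<1$ and $A=\diag(0,s)$. The bound of \cite{HV} tends to $\diag(\rho,1)$ as $s\to1$, whereas $K=\rho$ gives $\diag(\rho^2,1)$ for all $s\in(0,1)$. If $\rho=2$ and $A^*A=\diag(\frac7{15},\frac8{15})$, the family runs from $\diag(\frac73,\frac{16}9)$ to the bound $\diag(\frac{49}{25},\frac{46}{25})$ of \cite{HV}.

We derive Theorem \ref{thm:family} from a criterion that needs neither commutativity nor finite dimensions, and that applies to every quadratic inequality. For a self-adjoint $Q\in B(\cE\oplus\cF)$, write $Q[x,y]=\langle Q(x\oplus y),x\oplus y\rangle$. We say that $Q$ is \emph{valid} for $A$ if
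\[
Q[x,F(T)x]\ge0\qquad(F\in\cS(A),\ T\in C_\rho,\ x\in\cE\otimes\cH),
\]
and \emph{stably valid} if $Q\otimes I_N$ is valid for $A\otimes I_N$ for all $N$. Bounds correspond to $Q=\diag(B,-I)$. Other choices of $Q$ express, for instance, $\|XF(T)Y\|\le1$ with $Y$ invertible, or $\Re F(T)\le B$. From now on,
\[
r=\Big|1-\frac1\rho\Big|,\qquad D_A=(I-A^*A)^{1/2},\qquad a_+=\max\{a,0\}.
\]

\begin{theorem}\label{thm:criterion}
Let $A\in B(\cE,\cF)$ with $\|A\|<1$. A self-adjoint $Q\in B(\cE\oplus\cF)$ is stably valid for $A$ if and only if there is a number $K\ge0$ such that
\begin{equation}\label{eq:criterion}
Q[x,y]\ge\rho K\Big(\big(\|\xi\|-r\|\eta\|\big)_+^2-\rho^{-2}\|\eta\|^2\Big)\qquad(x\in\cE,\ y\in\cF),
\end{equation}
where $\xi=D_A^{-1}(x-A^*y)$ and $\eta=D_{A^*}^{-1}(y-Ax)$.
\end{theorem}

For scalar functions and $1<\rho\le2$, the valid inequalities can be read off from the Davis--Wielandt regions computed by Lahwate and Ighachane \cite{LI}.

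Theorem \ref{thm:criterion} also yields the sharp norm estimate for operator-valued functions.

\begin{corollary}\label{cor:norm}
Let $A\in B(\cE,\cF)$ with $\|A\|<1$, and let $\mu=\max\{m(A),m(A^*)\}$. The supremum of $\|F(T)\|^2$ over all $N\in\mathbb N$, $F\in\cS(A\otimes I_N)$ and $T\in C_\rho$ is $\sbd(\|A\|^2)^2$ if $\rho<1$. It is $\sbd(\mu^2)^2$ if $\rho>1$ and $A$ is invertible. If $\rho>1$ and $A$ is not invertible, it is
\[
b_{\rho,\rho}(\mu^2)=\begin{cases}
\rho^2-(\rho^2-1)\mu^2&\text{if }\mu\le\frac{\rho}{\rho+1},\\[1mm]
\dfrac{2\rho\mu}{(\rho+1)\mu-(\rho-1)}&\text{if }\mu>\frac\rho{\rho+1}.
\end{cases}
\]
\end{corollary}

The last expression tends to $\rho$ as $\mu\to1$. Taking for $A$ a multiple of the unilateral shift, we see that the estimate $\|F(T)\|\le\sbd(m(F(0))^2)$ of \cite{HV} for $\rho>1$ fails in infinite dimensions.

Following \cite{HM,HV}, we reduce to $A=0$ by a Potapov--M\"obius transform. There, the inequalities come from a positive contraction $Z$ attached to $T$. The converse, which is the main point, comes from weighted shifts of arbitrary length. The number $\rho K$ arises as the least ``cost'' of such a shift, an idea borrowed from the required supply in Willems' theory of dissipative systems \cite{Willems}. In the language of optimization, Theorem \ref{thm:criterion} is a lossless S-procedure; cf.\ \cite{PoT}.

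Finally, we turn to a fixed matrix size. The next result settles the existence of an optimal right-hand side in \eqref{eq:HV}. It also shows that stability cannot be dropped from Theorem \ref{thm:criterion}, or from Theorem \ref{thm:family}(b) when $\rho>1$.

\begin{theorem}\label{thm:least}
Let $A\in M_n(\C)$ with $\|A\|<1$.
\begin{enumerate}[label=(\alph*)]
\item The set of all bounds for $A$ has a least element if and only if either $A^*A$ is a multiple of the identity, or $\rho>1$, $A$ is singular and $\|A\|\le\frac\rho{\rho+1}$. The least element is then the bound of Hartz and de Vries.
\item Suppose that $\rho>1$, $A$ is singular and $\|A\|>\frac\rho{\rho+1}$. For every $N$ there is a matrix $B$ commuting with $A^*A$ such that $B\otimes I_N$ is a bound for $A\otimes I_N$, but $B$ is not a stable bound for $A$.
\end{enumerate}
\end{theorem}

We do not obtain a description of all the bounds that fail to be stable.

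\subsection*{AI disclosure}
This note, including its proofs, was produced by an AI system.

\section{Functions vanishing at the origin}

In this section we treat the case $A=0$. For $0<\theta\le1$, let
\[
q(\theta)=\frac1{\rho^2}+r^2\,\frac{1-\theta}\theta=\frac{r^2}\theta+\frac2\rho-1,
\qquad
L_\theta[\xi,\eta]=(1-\theta)\|\xi\|^2-q(\theta)\|\eta\|^2.
\]
Minimizing $\theta\|\xi\|^2+r^2\|\eta\|^2/\theta$, we find that
\begin{equation}\label{eq:envelope}
\sup_{0<\theta\le1}L_\theta[\xi,\eta]=\big(\|\xi\|-r\|\eta\|\big)_+^2-\rho^{-2}\|\eta\|^2.
\end{equation}

The first lemma is in the spirit of the factorization theorems of Ando \cite{Ando} and Durszt \cite{Durszt}. We need one operator $Z$ that serves for all functions at once, so we give a direct proof.

\begin{lemma}\label{lem:Z}
Let $T\in C_\rho$ act on $\cH$. There is an operator $0\le Z\le I$ on $\cH$ with the following property. If $G\in\cS(0)$, for any spaces $\cE$ and $\cF$, and if $\xi\in\cE\otimes\cH$ and $\eta=G(T)\xi$, then
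\[
\langle q(Z_\varepsilon)\eta,\eta\rangle\le\langle(I-Z)\xi,\xi\rangle\qquad(0<\varepsilon\le1),
\]
where $Z_\varepsilon=(1-\varepsilon)Z+\varepsilon I$.
\end{lemma}

\begin{proof}
Let $U$ be a unitary $\rho$-dilation of $T$ and let $P=P_\cH$. The space $\mathcal M=\bigcap_{j\ge1}\ker(PU^j)$ is invariant under $U$. It contains $(U^k-T^k)\cH$ for $k\ge1$, because
\[
PU^j(U^k-T^k)h=\rho^{-1}(T^{j+k}-T^jT^k)h=0\qquad(j\ge1,\ h\in\cH).
\]
Let $\Pi$ be the orthogonal projection onto $\mathcal M$, and set $Z=P\Pi|_\cH$.

Put $v=G(U)(I-\Pi)\xi$ and $\ell=v-\eta$. Since $G(0)=0$, we have $Pv=PG(U)\xi=\eta/\rho$ and
\[
\ell=(G(U)-G(T))\xi-G(U)\Pi\xi\in\cF\otimes\mathcal M.
\]
Hence $P\Pi\ell=(\frac1\rho-1)\eta$. The operator $Z_\varepsilon^{-1/2}P\Pi$ is a contraction because $Z\le Z_\varepsilon$, and $G(U)$ is a contraction as well. Therefore
\[
r^2\|Z_\varepsilon^{-1/2}\eta\|^2\le\|\ell\|^2=\|v\|^2-\Big(\frac2\rho-1\Big)\|\eta\|^2
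\le\langle(I-Z)\xi,\xi\rangle-\Big(\frac2\rho-1\Big)\|\eta\|^2.\qedhere
\]
\end{proof}

To use the lemma, we substitute $Z_\varepsilon$ for $\theta$. Suppose that $\delta\ge0$ and that $Q\ge\delta L_\theta$ on $\cE\oplus\cF$ for all $\theta\in(0,1]$. Then
\begin{equation}\label{eq:substitute}
Q[\xi,\eta]\ge\delta\big(\langle(I-Z_\varepsilon)\xi,\xi\rangle-\langle q(Z_\varepsilon)\eta,\eta\rangle\big)
\qquad(\xi\in\cE\otimes\cH,\ \eta\in\cF\otimes\cH).
\end{equation}
Indeed, if $Z_\varepsilon$ is replaced by a self-adjoint operator with finite spectrum in $[\varepsilon,1]$, this follows by splitting $\cH$ into eigenspaces, and $Z_\varepsilon$ is a norm limit of such operators.

For the converse we need a supply of weighted shifts in $C_\rho$. Related results appear in \cite{ER} and, for $3\times3$ matrices, in \cite[Lemma 5.4]{HV}.

\begin{lemma}\label{lem:shift}
Let $\theta_0=0$ and $\theta_1,\dots,\theta_N\in(0,1]$. Let $e_0,\dots,e_N$ be the standard basis of $\C^{N+1}$, and define $T$ by $Te_N=0$ and
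\[
Te_{j-1}=\omega_je_j,\qquad\omega_j=\sqrt{\frac{1-\theta_{j-1}}{q(\theta_j)}}\qquad(1\le j\le N).
\]
Then $T\in C_\rho$.
\end{lemma}

\begin{proof}
Let $h\in\C^{N+1}$, $|z|\le1$ and $k=\overline zTh$. Then $k_0=0$, and $2r|h_jk_j|\le\theta_j|h_j|^2+r^2|k_j|^2/\theta_j$ for $j\ge1$. So the quadratic form of the operator in \eqref{eq:Crho} at $h$ is at least
\[
\sum_{j=0}^N(1-\theta_j)|h_j|^2-\sum_{j=1}^Nq(\theta_j)|k_j|^2.
\]
This is nonnegative, since $q(\theta_j)|k_j|^2\le(1-\theta_{j-1})|h_{j-1}|^2$.
\end{proof}

A \emph{chain} is a sequence $(\xi_j,\eta_j,\theta_j)_{j=0}^N$ in $\cE\times\cF\times[0,1]$, with $N\ge0$, such that $\eta_0=0$, $\theta_0=0$ and
\[
\theta_j>0,\qquad q(\theta_j)\|\eta_j\|^2\le(1-\theta_{j-1})\|\xi_{j-1}\|^2\qquad(1\le j\le N).
\]
Its \emph{output} is $(1-\theta_N)\|\xi_N\|^2$, and its \emph{cost} with respect to $Q$ is $\sum_jQ[\xi_j,\eta_j]$. We call the chain \emph{orthogonal} if $\xi_0,\dots,\xi_{N-1}$ are pairwise orthogonal and $\eta_1,\dots,\eta_N$ are pairwise orthogonal.

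\begin{lemma}\label{lem:chain}
If $Q$ is valid for $0$, then every orthogonal chain has nonnegative cost. If $Q$ is stably valid for $0$, then every chain has nonnegative cost.
\end{lemma}

\begin{proof}
Given an orthogonal chain, let $T$ be the shift of Lemma \ref{lem:shift}. Since $\|\eta_j\|\le\omega_j\|\xi_{j-1}\|$, there is a contraction $Y\in B(\cE,\cF)$ with $\omega_jY\xi_{j-1}=\eta_j$ for $1\le j\le N$. For $G(z)=zY$ and $\xi=\sum\xi_j\otimes e_j$, we obtain $G(T)\xi=\sum\eta_j\otimes e_j$. The cost is therefore $Q[\xi,G(T)\xi]\ge0$.

For an arbitrary chain, apply this to $Q\otimes I_{N+1}$ and the orthogonal chain $(\xi_j\otimes e_j,\eta_j\otimes e_j,\theta_j)_{j=0}^N$, which has the same cost.
\end{proof}

\begin{proposition}\label{prop:zero}
Let $Q\in B(\cE\oplus\cF)$ be self-adjoint.
\begin{enumerate}[label=(\alph*)]
\item $Q$ is stably valid for $0$ if and only if there is $K\ge0$ with $Q\ge\rho KL_\theta$ for all $\theta\in(0,1]$.
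\item If $Q$ is valid for $0$, then there is $K\ge0$ such that
\[
Q[\xi,0]\ge\rho K\|\xi\|^2\quad\text{and}\quad Q[\xi,\eta]\ge-\frac K\rho\|\eta\|^2\qquad(\xi\in\cE,\ \eta\in\cF).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that such a $K$ exists, and let $G\in\cS(0)$ and $T\in C_\rho$. Lemma \ref{lem:Z} and \eqref{eq:substitute} give $Q[\xi,G(T)\xi]\ge-\rho K\varepsilon\|\xi\|^2$ for all $\varepsilon\in(0,1]$. So $Q$ is valid, and the same argument applies to $Q\otimes I_N$.

Conversely, let $Q$ be stably valid, and let $\delta$ be the infimum of the costs of all chains with output $1$. Such chains exist (take $N=0$), so $0\le\delta<\infty$ by Lemma \ref{lem:chain}. By scaling, a chain with output $p>0$ costs at least $\delta p$.

Let $\xi\in\cE$ and $\eta\in\cF$, with $\xi\ne0$, and let $0<\theta<1$. Take a chain with output $1$ and cost $c$. Multiply all of its vectors by $q(\theta)^{1/2}\|\eta\|$, and append $(\xi,\eta,\theta)$. The result is again a chain, so
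\[
c\,q(\theta)\|\eta\|^2+Q[\xi,\eta]\ge\delta(1-\theta)\|\xi\|^2.
\]
Letting $c\to\delta$ gives $Q[\xi,\eta]\ge\delta L_\theta[\xi,\eta]$. The cases $\xi=0$ and $\theta=1$ follow by continuity. Take $K=\delta/\rho$.

(b) Chains with $N\le1$ are orthogonal. In particular, the number $K$ defined by $\rho K=\inf_{\|\xi\|=1}Q[\xi,0]$ is nonnegative. If $\|\xi_0\|=\|\eta\|/\rho$, then $(\xi_0,0,0),(\xi,\eta,1)$ is a chain, so $Q[\xi_0,0]+Q[\xi,\eta]\ge0$. Now take the infimum over $\xi_0$.
\end{proof}

\section{Potapov--M\"obius transforms and scalar blocks}

Let $A\in B(\cE,\cF)$ with $\|A\|<1$. Using $AD_A=D_{A^*}A$, one checks that the substitution in Theorem \ref{thm:criterion} has the inverse
\begin{equation}\label{eq:change}
x=D_A^{-1}(\xi+A^*\eta),\qquad y=D_{A^*}^{-1}(A\xi+\eta),
\end{equation}
and that $\|x\|^2-\|y\|^2=\|\xi\|^2-\|\eta\|^2$. Given $Q$, define $\tQ$ by $\tQ[\xi,\eta]=Q[x,y]$.

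\begin{lemma}\label{lem:transfer}
$Q$ is (stably) valid for $A$ if and only if $\tQ$ is (stably) valid for $0$.
\end{lemma}

\begin{proof}
The map \eqref{eq:change} takes the graph of a contraction $X$ onto the graph of its Potapov--M\"obius transform
\[
M_A(X)=D_{A^*}^{-1}(X+A)(I+A^*X)^{-1}D_A,
\]
which is therefore a contraction. The inverse of $M_A$ is $M_{-A}$, so $G\mapsto F=M_A\circ G$ is a bijection from $\cS(0)$ onto $\cS(A)$. The function $I+A^*G$ has a holomorphic inverse near $\overline{\mathbb D}$, and the functional calculus is multiplicative. Hence \eqref{eq:change} takes the graph of $G(T)$ onto the graph of $F(T)$. The same applies to $A\otimes I_N$.
\end{proof}

Consider now scalars $A=s\in[0,1)$ and $B=b\in\mathbb R$, and let $Q=\diag(b,-1)$ and $K\ge0$. We use the abbreviations
\[
t=s^2,\qquad\beta=\frac{b-1}{1-t},\qquad\delta=\rho K,\qquad\gamma=1-\frac K\rho.
\]
Then
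\begin{equation}\label{eq:block}
\tQ[\xi,\eta]=\beta|\xi+s\eta|^2+|\xi|^2-|\eta|^2.
\end{equation}
The matrix $\tQ-\delta L_\theta$ is real, so its positivity can be tested on the vectors $(u,-1)$ with $u\in\mathbb R$. By \eqref{eq:envelope}, we have $\tQ\ge\delta L_\theta$ for all $\theta$ if and only if
\begin{equation}\label{eq:S}\tag{S}
\beta(u-s)^2\ge\psi(u):=\delta(|u|-r)_+^2-u^2+\gamma\qquad(u\in\mathbb R).
\end{equation}
The two inequalities of Proposition \ref{prop:zero}(b) give
\begin{equation}\label{eq:W}\tag{W}
\beta\ge\delta-1\qquad\text{and}\qquad\beta(u-s)^2\ge\gamma-u^2\quad(u\in\mathbb R).
\end{equation}
We regard \eqref{eq:S} and \eqref{eq:W} as conditions on the triple $(b,t,K)$. Condition \eqref{eq:S} implies \eqref{eq:W}; for the first inequality, let $u\to\infty$.

\begin{lemma}\label{lem:weak}
Suppose that $(b,t,K)$ satisfies \eqref{eq:W}. Then $b\ge t+\rho K(1-t)$. If $K<\sbd(t)$, then also $t>\max\{\gamma,0\}$ and $b\ge Kt/(K-\rho(1-t))$. In all cases $b\ge\sbd(t)^2$, and the inequality is strict unless $K=\sbd(t)$.
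\end{lemma}

\begin{proof}
The first claim restates $\beta\ge\delta-1$. Let $K<\sbd(t)$. If $t$ were $0$, then $u=0$ would give $K\ge\rho=\sbd(0)$. So $t>0$. The nonnegative function $\beta(u-s)^2+u^2-\gamma$ has nonzero derivative at $u=s$, so it is positive there. This means that $t>\gamma$. The choice $u=\gamma/s$ now gives $\beta\ge\gamma/(t-\gamma)$. This is the second claim, since $K-\rho(1-t)=\rho(t-\gamma)$.

The first lower bound for $b$ is strictly increasing in $K$. For $t>0$, the second is strictly decreasing in $K>\rho(1-t)$. Both equal $\sbd(t)^2$ at $K=\sbd(t)$, which proves the last claim.
\end{proof}

We now solve \eqref{eq:S} for $b$. Where $\sbd(t)\le K$, the identities below are equivalent to computations in \cite[Proposition 3.5]{HV}.

\begin{proposition}\label{prop:scalar}
Let $K\in\sbd([0,1))$ and $0\le t<1$. Then $(b,t,K)$ satisfies \eqref{eq:S} if and only if $b\ge\mbd(t)$.
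\end{proposition}

\begin{proof}
The numbers $\rho-1$, $K-1$ and $\delta-1$ have the same sign, and
\begin{equation}\label{eq:ids}
\begin{gathered}
|\gamma|=rs_-,\qquad r\delta=|\delta-1|s_+,\qquad K-1=(\delta-1)(1-s_+),\\
s_+-s_-=\frac{\rho(K-1)^2}{(\rho-1)(\delta-1)}.
\end{gathered}
\end{equation}
In particular, $0\le s_-<s_+<1$. The number
\begin{equation}\label{eq:Delta}
\Delta=K^2-\rho(1-t)K-t=(\delta-1)t-\delta\gamma=(\delta-1)(t-s_-s_+)
\end{equation}
has the sign of $K-\sbd(t)$. Consequently, if $\rho<1$, then $\sbd(t)\le K$ implies $s\le s_+$, and $\sbd(t)>K$ implies $s>s_-$. Put
\[
p_a(u)=\delta(u-a)^2-u^2+\gamma,\qquad\text{so that}\qquad\psi=\min_{-r\le a\le r}p_a.
\]

\emph{The first formula in \eqref{eq:b12}.} Here $\Delta\ge0$ and $s\le s_+$. Necessity is part of Lemma \ref{lem:weak}. For sufficiency, let $a=(\delta-1)s/\delta$. Then $|a|\le r$ by \eqref{eq:ids}, and
\begin{equation}\label{eq:first}
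(\delta-1)(u-s)^2-p_a(u)=\Delta/\delta\ge0.
\end{equation}

\emph{The second formula in \eqref{eq:b12}.} Here $\Delta<0$ and $s\ge s_-$. Also $s>0$, because for $\rho>1$ we have $K<\rho$ and hence $s_->0$. Necessity, including the case $\mbd(t)=\infty$, is again part of Lemma \ref{lem:weak}. For sufficiency, let $t>\gamma$ and $a=\gamma/s$. Then $|a|\le r$ by \eqref{eq:ids}, and
\[
\frac\gamma{t-\gamma}(u-s)^2-p_a(u)=\frac{-\Delta}{t-\gamma}(u-a)^2\ge0.
\]

\emph{Formula \eqref{eq:b3}.} Here $\rho>1$ and $s\notin[s_-,s_+]$. Put $e=1-s_+$ and $f=s-s_+$, so that $f\neq0$ and $f<e$. The denominator in \eqref{eq:b3} equals $(\delta-1)(e+f)$. The quadratic $p_r$ has its vertex at $s_+$ and vanishes at $1$, so
\[
p_r(u)=(\delta-1)\big((u-s_+)^2-e^2\big).
\]

Suppose first that $e+f>0$. The value of $\beta$ corresponding to $b=\mbd(t)$ is $\beta_0=(\delta-1)e^2/(e^2-f^2)$. Expanding in powers of $u-s_+$ shows that
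\begin{equation}\label{eq:third}
\beta_0(u-s)^2-p_r(u)=\kappa(u-u_*)^2,\qquad\kappa=\frac{(\delta-1)f^2}{e^2-f^2}>0,\qquad u_*=s_++\frac{e^2}f.
\end{equation}
This proves sufficiency. If $s>s_+$, then $u_*>1>r$. If $s<s_-$, then $u_*>r$ too, since $e^2=(s_+-r)(s_+-s_-)$ by \eqref{eq:ids}. Thus $\psi(u_*)=p_r(u_*)$. As $u_*\ne s$, condition \eqref{eq:S} at $u_*$ forces $\beta\ge\beta_0$.

Suppose finally that $e+f\le0$, so that $s<s_-$. If $s\le r$, then $\psi(s)=rs_--s^2>0$. If $s>r$, then $\psi=p_r$ near $s$, and $p_r$ is either positive at $s$ or has a simple zero there. In each case \eqref{eq:S} fails near $u=s$ for every $\beta$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $0\le t<1$.
\begin{enumerate}[label=(\alph*)]
\item If $K\ge0$ and $(b,t,K)$ satisfies \eqref{eq:S}, then so does $(b,t,K')$ for every $K'$ between $K$ and $\sbd(t)$. The same is true of \eqref{eq:W}.
\item Where it is finite, $K\mapsto\mbd(t)$ is strictly decreasing for $K\le\sbd(t)$ and strictly increasing for $K\ge\sbd(t)$.
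\end{enumerate}
\end{lemma}

\begin{proof}
Each of the two conditions is a family of affine inequalities in $(b,K)$. By Lemma \ref{lem:weak}, each implies $b\ge\sbd(t)^2=b_{\rho,\sbd(t)}(t)$, and then $(b,t,\sbd(t))$ satisfies both conditions by Proposition \ref{prop:scalar}. This proves (a). The same two results show that $K\mapsto\mbd(t)$ is convex and attains its minimum only at $\sbd(t)$, which gives (b).
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Lemma \ref{lem:transfer} and Proposition \ref{prop:zero}(a), $Q$ is stably valid for $A$ if and only if there is $K\ge0$ with
\begin{equation}\label{eq:pencil}
\tQ\ge\rho KL_\theta\qquad(0<\theta\le1).
\end{equation}
By \eqref{eq:envelope}, this is the same as \eqref{eq:criterion}.
\end{proof}

We record two observations about a matrix $A\in M_n(\C)$ with $\|A\|<1$. Write $A=W|A|$ with $W$ unitary.

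\emph{Blocks.} Let $B=B^*$ commute with $A^*A$, and let $Q=\diag(B,-I)$. Choose an orthonormal basis $(v_j)$ with $A^*Av_j=t_jv_j$ and $Bv_j=b_jv_j$, and put $w_j=Wv_j$. The planes spanned by $v_j\oplus0$ and $0\oplus w_j$ reduce $L_\theta$ and $\tQ$, and on each of them $\tQ$ has the form \eqref{eq:block}. So $B$ is a stable bound if and only if there is one $K\ge0$ for which all $(b_j,t_j,K)$ satisfy \eqref{eq:S}. If $B$ is merely a bound, Proposition \ref{prop:zero}(b) gives one $K\ge0$ for which all $(b_j,t_j,K)$ satisfy \eqref{eq:W}.

\emph{Averaging.} If $V$ is a unitary commuting with $A^*A$, then $F\mapsto WVW^*FV^*$ preserves $\cS(A)$, and likewise $\cS(A\otimes I_N)$. So if $B$ is a (stable) bound, then so is $V^*BV$, and so is the Haar average $B^\circ$ of these matrices. The matrix $B^\circ$ is a function of $A^*A$ and has the same trace as $B$.

\begin{proof}[Proof of Theorem \ref{thm:family}]
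(a) This follows from the block decomposition and Proposition \ref{prop:scalar}.

(b) Choose $K\ge0$ such that all $(b_j,t_j,K)$ satisfy \eqref{eq:S}. The point of $J(A)$ nearest to $K$ lies between $K$ and $\sbd(t_j)$ for every $j$. By Lemma \ref{lem:move}(a), we may therefore assume that $K\in J(A)$. Proposition \ref{prop:scalar} gives $b_j\ge\mbd(t_j)$ for all $j$. Thus $K$ is admissible and $B\ge\mbd(A^*A)$.

If $\rho<1$ and $B$ is only a bound, argue in the same way with \eqref{eq:W}. In this case $\mbd$ is given by \eqref{eq:b12}, so Lemma \ref{lem:weak} yields $b_j\ge\mbd(t_j)$.

(c) Let $K<K'$ be admissible. There are $t,t'\in\sigma(A^*A)$ with $\sbd(t)\le K<K'\le\sbd(t')$. Lemma \ref{lem:move}(b) gives $\mbd(t)<b_{\rho,K'}(t)$ and $\mbd(t')>b_{\rho,K'}(t')$. So the two bounds are incomparable.

Now let $B\le\mbd(A^*A)$ be a stable bound, or just a bound if $\rho<1$. By (b), there is an admissible $K'$ with
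\[
b_{\rho,K'}(A^*A)\le B^\circ\le\mbd(A^*A).
\]
Hence $K'=K$. The positive matrix $\mbd(A^*A)-B$ then has trace zero, so it vanishes.
\end{proof}

\begin{remark}\label{rem:singular}
Let $\rho>1$. By Lemma \ref{lem:weak} and Proposition \ref{prop:scalar}, $\mbd(0)=\infty$ for $K<\rho$. So $K=\rho$ is the only admissible value when $A$ is singular. Applying Theorem \ref{thm:family}(b) to $A=\diag(0,s)$, we see that a function $h$ with $F(T)^*F(T)\le h(F(0)^*F(0))$ for all $T\in C_\rho$ and all contractive $F$ of all sizes satisfies $h\ge b_{\rho,\rho}$ on $[0,1)$. This improves the lower bound $\rho^2-(\rho^2-1)t$ of \cite[Proposition 5.2]{HV} for $\sqrt t>\rho/(\rho+1)$. It is best possible, since $b_{\rho,\rho}(A^*A)$ is a stable bound for every matrix with $\|A\|<1$ by Proposition \ref{prop:scalar}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:norm}]
We have to find the least $b$ for which $bI$ is a stable bound. Let $A_1$ be the restriction of $|A|$ to $\cE_1=(\ker A)^\perp$. The polar decomposition identifies $\cE\oplus\cF$ with $\ker A\oplus\ker A^*\oplus(\cE_1\oplus\cE_1)$. For $Q=\diag(bI,-I)$, the operator $\tQ-\rho KL_\theta$ acts on the first two summands as the scalars $b-\rho K(1-\theta)$ and $\rho Kq(\theta)-1$. On the third, it is obtained by substituting $A_1$ for $s$ in the scalar case. So \eqref{eq:pencil} amounts to three conditions:
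\begin{enumerate}[label=(\roman*)]
\item $b\ge\rho K$ if $\ker A\ne0$;
\item $K\ge\rho$ if $\ker A^*\ne0$;
\item $(b,s^2,K)$ satisfies \eqref{eq:S} for all $s\in\sigma(A_1)$.
\end{enumerate}

Let $\rho<1$. The conditions hold for $K=\sbd(\|A\|^2)$ and $b=K^2$, because $K\ge\rho$ and $\mbd$ increases to $K^2$ on $[0,\|A\|^2]$. No smaller $b$ is possible, by Lemma \ref{lem:weak} if $A\ne0$, and by (i) and (ii) if $A=0$.

Let $\rho>1$. Then $\mbd$ is decreasing on $\{t:\sbd(t)\le K\}$, since the two formulas used there are decreasing and agree at $s_+^2$. If $A$ is invertible, then $\mu=\min\sigma(A_1)$. The conditions hold for $K=\sbd(\mu^2)$ and $b=K^2$, and Lemma \ref{lem:weak} excludes smaller $b$.

If $A$ is not invertible, then $m(A)=0$ or $m(A^*)=0$. Replacing $F(z)$ and $T$ by $F(\overline z)^*$ and $T^*$ if necessary, we may assume that $m(A^*)=0$ and $\mu=m(A)$. The conditions hold for $K=\rho$ and $b=b_{\rho,\rho}(\mu^2)$. Conversely, suppose that they hold for some $b$ and $K$. Either $\ker A^*\ne0$ or $0\in\sigma(A_1)$, so $K\ge\rho$ by (ii) or by Lemma \ref{lem:weak}. If $\ker A\ne0$, then $\mu=0$ and $b\ge\rho^2$ by (i). Otherwise $\mu\in\sigma(A_1)$, and Lemma \ref{lem:move}(a) shows that $(b,\mu^2,\rho)$ satisfies \eqref{eq:S}. In both cases $b\ge b_{\rho,\rho}(\mu^2)$.
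\end{proof}

\section{Sharpness at a fixed matrix size}

It remains to prove Theorem \ref{thm:least}. For $A\in M_n(\C)$ with $\|A\|<1$, let $K_1=\max J(A)$, and let $B_1=b_{\rho,K_1}(A^*A)$ be the bound of Hartz and de Vries. The next lemma is essentially contained in the proof of \cite[Theorem 5.3]{HV}. Chains give a short argument.

\begin{lemma}\label{lem:minimal}
$B_1$ is minimal among all bounds for $A$.
\end{lemma}

\begin{proof}
Let $B\le B_1$ be a bound. By averaging and comparing traces, it suffices to show that $B=B_1$ when $B$ commutes with $A^*A$. We use the block decomposition, numbered so that $K_1=\sbd(t_1)$. Then $b_1\le K_1^2$, so $b_1=K_1^2$ by Lemma \ref{lem:weak}. Put $\delta=\rho K_1$ and $a=(\delta-1)\sqrt{t_1}/\delta$. In the first block we have $\beta=\delta-1$ and $\Delta=0$. Hence \eqref{eq:block}, together with \eqref{eq:first} at $u=a$, gives
\[
\tQ[v_1,0]=\delta,\qquad\tQ[av_1,-w_1]=-\delta/\rho^2.
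\]
Let $j\ne1$, $\xi,\eta\in\C$ and $0<\theta\le1$, and put $\lambda=\rho\sqrt{1-\theta}\,|\xi|$. Then
\[
\big(q(\theta)^{1/2}|\eta|v_1,\,0,\,0\big),\qquad(\xi v_j,\,\eta w_j,\,\theta),\qquad(\lambda av_1,\,-\lambda w_1,\,1)
\]
is an orthogonal chain with cost $\tQ[\xi v_j,\eta w_j]-\delta L_\theta[\xi,\eta]$. By Lemma \ref{lem:chain}, $(b_j,t_j,K_1)$ satisfies \eqref{eq:S}. Proposition \ref{prop:scalar} now gives $B\ge B_1$.
\end{proof}

Next, we show that the second value of $b_{\rho,\rho}(\mu^2)$ in Corollary \ref{cor:norm} cannot be approached by multiples of isometries of a fixed size. The obstruction comes from Cramer's rule.

\begin{proposition}\label{prop:gap}
Let $\rho>1$ and $\frac\rho{\rho+1}<s<1$. If $A\in B(\C^N,\cF)$ satisfies $A^*A=s^2I$, then
\[
\sup\{\|F(T)\|^2:F\in\cS(A),\ T\in C_\rho\}<b_{\rho,\rho}(s^2).
\]
\end{proposition}

\begin{proof}
Put $b=b_{\rho,\rho}(s^2)$. We may assume that $\cF=\C^N\oplus\cF_2$ and $Ax=sx\oplus0$. Write $F=M_A\circ G$, and let $G_1,G_2$ be the two components of $G$. Let $y=F(T)x$, and let $(\xi,\eta)$ correspond to $(x,y)$ under \eqref{eq:change}. Then $\eta=\eta_1\oplus\eta_2$ with $\eta_i=G_i(T)\xi$.

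For $K=\rho$ we have $\gamma=0$ and $s_+=\rho/(\rho+1)<s$. So \eqref{eq:third} reads
\[
\beta_0(u-s)^2+u^2=\rho^2(u-r)^2+\kappa(u-u_*)^2,
\]
with $\kappa>0$ and $u_*>1$. Comparing coefficients, we obtain
\begin{equation}\label{eq:split}
b\|x\|^2-\|y\|^2=\beta_0\|\xi+s\eta_1\|^2+\|\xi\|^2-\|\eta\|^2=\kappa\|\xi+u_*\eta_1\|^2+E,
\end{equation}
where $E=\rho^2\|\xi+r\eta_1\|^2-\|\eta\|^2$.

We claim that every scalar function $g\in\cS(0)$ satisfies
\begin{equation}\label{eq:E}
E\ge r^2\|g(T)\eta_2\|^2.
\end{equation}
By \eqref{eq:envelope}, the form $\|\xi+r\eta_1\|^2-\rho^{-2}\|\eta_1\|^2$ on $\C^N\oplus\C^N$ dominates every $L_\theta$. Hence \eqref{eq:substitute} and Lemma \ref{lem:Z} give
\begin{align*}
\|\xi+r\eta_1\|^2-\rho^{-2}\|\eta_1\|^2
&\ge\langle(I-Z_\varepsilon)\xi,\xi\rangle-\langle q(Z_\varepsilon)\eta_1,\eta_1\rangle\\
&\ge\langle q(Z_\varepsilon)\eta_2,\eta_2\rangle-\varepsilon\|\xi\|^2.
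\end{align*}
Since $q(\theta)\ge\rho^{-2}+r^2(1-\theta)$, letting $\varepsilon\to0$ yields $E\ge\rho^2r^2\langle(I-Z)\eta_2,\eta_2\rangle$. Lemma \ref{lem:Z}, applied to $gI$ and $\eta_2$ with $\varepsilon=1$, gives $\|g(T)\eta_2\|^2\le\rho^2\langle(I-Z)\eta_2,\eta_2\rangle$. This proves \eqref{eq:E}. In particular, both terms on the right of \eqref{eq:split} are nonnegative, and the supremum is at most $b$.

Suppose that it equals $b$. Choose a sequence of triples $(F,T,x)$ with $\|y\|^2/\|x\|^2\to b$, normalized by $\|\xi\|=1$; we suppress the index. Since $\|\eta\|\le\rho$, the norms $\|x\|$ are bounded. So \eqref{eq:split} shows that
\[
E\to0\qquad\text{and}\qquad\|\Phi(T)\xi\|=\|\xi+u_*\eta_1\|\to0,\qquad\text{where }\Phi=I+u_*G_1.
\]
Let $d=\det\Phi$, so that $d(0)=1$. The supremum norms of $d$ and of the adjugate $\operatorname{adj}\Phi$ are bounded in terms of $N$ and $u_*$. By the Okubo--Ando inequality, so is $\|(\operatorname{adj}\Phi)(T)\|$. Since $dG_2=G_2(\operatorname{adj}\Phi)\Phi$, it follows that
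\[
\|d(T)\eta_2\|=\|G_2(T)(\operatorname{adj}\Phi)(T)\Phi(T)\xi\|\to0.
\]
On the other hand, \eqref{eq:E} applied to a fixed small multiple of $1-d$ gives $\|\eta_2-d(T)\eta_2\|\to0$. Thus $\|\eta_2\|\to0$. Together with $\|\xi+u_*\eta_1\|\to0$, this implies
\[
E\to\frac{\rho^2(u_*-r)^2-1}{u_*^2}.
\]
The limit is positive because $u_*-r>1-r=1/\rho$. This contradicts $E\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:least}]
We start with (b). Let $s=\|A\|$, choose a unit vector $v$ with $A^*Av=s^2v$, and let $P$ be the projection onto $\C v$. Apply Proposition \ref{prop:gap} to the restrictions of the functions $F\in\cS(A\otimes I_N)$ to $v\otimes\C^N$. This gives a number $b'<b_{\rho,\rho}(s^2)$ such that
\[
\|F(T)x\|\le\sqrt{b'}\,\|Px\|+\rho\|(I-P)x\|
\]
for all such $F$, all $T\in C_\rho$ and all $x$. Choose $\lambda>0$ with $(1+\lambda)b'<b_{\rho,\rho}(s^2)$, and put
\[
B=(1+\lambda)b'P+(1+\lambda^{-1})\rho^2(I-P).
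\]
Then $B$ commutes with $A^*A$, and $B\otimes I_N$ is a bound for $A\otimes I_N$. However, $B$ does not dominate $B_1=b_{\rho,\rho}(A^*A)$. By Theorem \ref{thm:family}(b) and Remark \ref{rem:singular}, $B$ is not stable.

We turn to (a). By Lemma \ref{lem:minimal}, a least bound exists if and only if every bound dominates $B_1$. There are four cases.

If $A^*A=tI$, then every bound $B$ commutes with $A^*A$. The block decomposition and Lemma \ref{lem:weak} give $B\ge\sbd(t)^2I=B_1$.

Let $\rho>1$, let $A$ be singular with $\|A\|\le\rho/(\rho+1)$, and let $B$ be a bound. Apply Proposition \ref{prop:zero}(b) to $\tQ$, where $Q=\diag(B,-I)$. For $\eta\in\ker A^*$ we have $\tQ[0,\eta]=-\|\eta\|^2$, so $K\ge\rho$. Since $\tQ[D_Ax,0]=\langle Bx,x\rangle-\|Ax\|^2$, it follows that
\[
B\ge A^*A+\rho^2(I-A^*A)=B_1.
\]

If $\rho>1$ and $A$ is singular with $\|A\|>\rho/(\rho+1)$, then the proof of (b) with $N=1$ gives a bound that does not dominate $B_1$.

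In the remaining case, $A^*A$ is not a multiple of the identity, and either $\rho<1$ or $A$ is invertible. The interval $J(A)$ is then nondegenerate. By Theorem \ref{thm:family}(c), it suffices to find an admissible $K<K_1$. If $\rho<1$, any $K<K_1$ in $J(A)$ will do. If $\rho>1$, then for $K=K_1$, formula \eqref{eq:Delta} gives
\[
0<m(A)^2=s_-s_+=\frac{\delta\gamma}{\delta-1}.
\]
Hence $s_-<m(A)$ and $\gamma<m(A)^2$. These two strict inequalities persist for $K$ slightly below $K_1$. For such $K$ and $t\in\sigma(A^*A)$, the denominator in \eqref{eq:b12} is positive, and \eqref{eq:b3} is used only when $\sqrt t>s_+$, where its denominator is positive too. So $K$ is admissible.
\end{proof}

\end{document}
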